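\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem*{TheoremA}{Theorem A}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem*{Example}{Example}

\DeclareMathOperator*{\Esup}{Esup}
\DeclareMathOperator*{\Einf}{Einf}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Invariant Densities for Nonuniformly Expanding Maps\\
by Inducing with a Lipschitz Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu and Vaienti constructed absolutely continuous invariant measures, finite
or infinite, for piecewise smooth maps of $\R^m$ that have an indifferent
fixed point and may lack both a Markov partition and bounded distortion.
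We give a short, self-contained proof of their theorem. We induce with a
Lipschitz cutoff instead of a first return. This creates no new
discontinuities, so the two assumptions that served to control them can be
dropped.
\end{abstract}

\section{Introduction}

Invariant densities of interval maps with indifferent fixed points are well
understood, with or without a Markov partition \cite{Th,Z}. In higher
dimensions one can use a finite range structure \cite{Yu}, a tower with
bounded distortion \cite{Yo}, or expansion on average along typical orbits
\cite{ABV}. None of these is available in general, because the distortion
along backward orbits that approach the fixed point can be unbounded. Hu and
Vaienti \cite{HV} discovered this obstruction and proved an existence
theorem that allows for it. Their theorem underlies later work on decay of
correlations \cite{HV2,BMT}. Other constructions assume bounded distortion
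\cite{E} or concern a particular family of maps \cite{EMV}, and we know of
no second proof of the general result.

This paper gives a simpler proof. In \cite{HV} one removes a neighborhood
$R$ of the fixed point and studies the first return map to its complement.
That map has infinitely many discontinuity surfaces, the preimages of
$\partial R$, and they accumulate. The central step is to bound their joint
contribution to a Lasota--Yorke inequality. It requires a family of
partitions of $TR\setminus R$ with controlled diameters, volumes and
distortion, and an expansion rate matched to these partitions. Both are
postulated, as Assumptions 4(c) and 3(c) of \cite{HV}, and the partitions are
then built in special cases from invariant orders or cone fields.

These surfaces come from the inducing and not from the map. We replace the
indicator of $R$ by a Lipschitz function $\phi$, and stop an orbit at $x$
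with probability $1-\phi(x)$. The induced operator then factors as $PF$,
where $F$ moves mass to the place where it stops and $P$ is the
Perron--Frobenius operator. The factor $F$ has continuous weights and is
almost nonexpanding in the quasi-H\"older norm. The factor $P$ acts only
where the map is uniformly expanding, and it has finitely many branches.
The whole step described above disappears, together with its two
assumptions. Weak compactness then finishes the proof, without a compact
embedding or the theorem of Ionescu-Tulcea and Marinescu.

Several ingredients are borrowed. Inducing on a function rather than a set
is a device from the theory of Markov chains; see Neveu \cite{N}. Splitting
off the indifferent branch and summing its powers is classical for interval
maps \cite{Th,PS}. The oscillation seminorm is due to Keller \cite{K} and
was developed in higher dimensions by Blank \cite{B} and Saussol \cite{S}.
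Lemma~\ref{lemP} is Saussol's estimate, which we reprove in the form we
need. The splitting of the excursions into short and long ones in
Lemma~\ref{lemF} is taken from \cite{HV}, and the averaging of iterates
from \cite{LY}. Our contribution is to use the cutoff to eliminate the
discontinuities caused by inducing.

Section~2 contains the assumptions and the theorem, and Section~3 an
example. The theorem is proved in Sections~4 and~5. Section~6 is a
supplement on a variant of one assumption and is not used elsewhere.

\section{Assumptions and statements of results}

Throughout, $M\subset\R^m$ is compact and is the closure of its interior,
$T:M\to M$ is a Borel map, and $\alpha\in(0,1]$. We write $\nu$ for Lebesgue
measure on $\R^m$, $B_\e(A)$ for the open $\e$-neighborhood of $A$, and
$\nu(B_\e)=\gamma_m\e^m$ for the volume of a ball of radius $\e$.

\begin{Assumption}[Piecewise smoothness]
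The set $M$ is the union of the closures of disjoint open sets
$U_1,\dots,U_K$. For some $\e_1>0$, each $T|_{U_j}$ extends to a
$C^{1+\alpha}$ diffeomorphism $T_j$ from a neighborhood of $\overline{U_j}$
onto an open subset of $\R^m$ containing $B_{\e_1}(TU_j)$.
\end{Assumption}

At a point of $\bigcup_j\partial U_j$, the value of $T$ is understood to be
that of an adjacent branch. For $\e\le\e_1$ put
\[
Z_j(\e)=T_j^{-1}B_\e(\partial TU_j),\qquad
Y=\bigcup_jTU_j,\qquad M^+=M\cup B_{\e_1}(Y).
\]

\begin{Assumption}[Fixed point]
The map fixes a point $p\in U_1$, and sends no point of
$\bigcup_j\partial U_j$ to $p$.
\end{Assumption}

We place the origin at $p$.

\begin{Assumption}[Expanding rates]
There are a connected open set $R\ni p$, with $\overline R\subset TR$ and
$\overline{TR}\subset U_1$, and a number $s\in(0,1)$ such that:
\begin{enumerate}
\item[\rm(a)] For $x\in\bigcup_jU_j$ the norm $\|DT(x)^{-1}\|$ is at most
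$1$, and at most $s$ if $x\notin R$. If it equals $1$ and $x\ne p$, then
$|Tx|>|x|$.
\item[\rm(b)] For some $\e_2\in(0,\e_1]$ we have $s^\alpha+\lambda<1$, where
\[
\lambda=\sup_{0<\e\le\e_0\le\e_2}\ \sup_{x\in M^+}
\Bigl(\frac{\e_0}{\e}\Bigr)^{\alpha}\sum_{j=1}^K
\frac{\nu\bigl(Z_j(\e)\cap B_{(1-s)\e_0}(x)\bigr)}{\nu(B_{(1-s)\e_0})}.
\]
\end{enumerate}
\end{Assumption}

Let $v=T_1^{-1}$, $R_0=TR\setminus R$ and $V=T^2R$. Then $V\subset Y$ is an
open neighborhood of $\overline{TR}$, we have $vV=TR$, and $\|Dv\|\le1$ on
$V$. On $V$ we set $q_n=|\det Dv^n|$.

\begin{Assumption}[Distortion]
There are $J,b,\e_4>0$, with $B_{2\e_4}(R_0)\subset V\setminus\{p\}$, such
that to each $\e\in(0,\e_4]$ corresponds $N\in\{1,2,\dots,\infty\}$ with the
following property. For every $x$ in $W=B_{\e_4}(R_0)$,
\[
\sup_{B_\e(x)}q_n\le(1+J\e^\alpha)\,q_n(x)\quad(1\le n\le N),
\qquad
\sum_{n>N}\ \sup_{B_\e(x)}q_n\le b\,\e^{m+\alpha}.
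\]
\end{Assumption}

\begin{Remark}\label{compare}
Assumptions 1--4 of \cite{HV}, where the branches are likewise taken to be
invertible, imply those above. Indeed, the local contraction rate $s(x)$ of
\cite{HV} is at least $\|DT(x)^{-1}\|$, which gives 3(a). In \cite{HV} the
extensions $T_j$ take values in $M$, so $M^+=M$, and the condition imposed
there is
\begin{equation}\label{HVcond}
s^\alpha+\max\Bigl\{2\lambda_M,\
\frac{3s\gamma_{m-1}}{(1-s)\gamma_m}\Bigr\}<1,
\end{equation}
where $\lambda_M$ is defined like $\lambda$ with $x$ ranging over $M$. This
gives 3(b). Our Assumption~4 is their 4(b) for a single value of $b$, after
shrinking $\e_4$. We do not use their 3(c) or 4(c), or any smoothness of
$\partial R$.
\end{Remark}

\begin{Remark}
We let the extensions leave $M$, as they must when $T$ is onto. The centers
$x$ in 3(b) may then lie slightly outside $M$, as is natural for Saussol's
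estimate. Section~6 shows that in this case too, 3(b) may be replaced by
\eqref{HVcond}, which involves only centers in $M$.
\end{Remark}

\begin{TheoremA}
Under Assumptions 1--4, $T$ preserves a nonzero $\sigma$-finite measure
$\mu=h\nu$ on $M$ with the following properties.
\begin{enumerate}
\item[\rm(i)] The measure $\mu$ has finitely many ergodic components. The
density $h$, and hence that of each component, is bounded on every compact
set that does not contain $p$.
\item[\rm(ii)] If $\sum_n\nu(T_1^{-n}R)<\infty$, then $\mu(M)<\infty$.
\item[\rm(iii)] Suppose that every ball $B\subset M$ satisfies
$T^nB\supset M$ for some $n$. Then $h$ has a positive lower bound on $M$,
and $\mu(M)=\infty$ if $\sum_n\nu(T_1^{-n}R)=\infty$.
\end{enumerate}
\end{TheoremA}

By Remark~\ref{compare}, this contains Theorem~A of \cite{HV}. The bound on
$|\det DT|$ required there for (iii) follows from Assumption~1.

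\section{An example}

Theorem~B of \cite{HV} has two parts, which give criteria for their
Assumptions 4(b) and 4(c) respectively. The second part is no longer needed
to obtain the invariant measure. We illustrate this with the first
criterion of the first part, whose verification we recall.

\begin{Example}
Let $T$ satisfy Assumptions 1--3. Suppose that $|\det DT(p)|>1$ and that
$T_1$ is $C^{1+\beta}$ with $\alpha<\beta\le1$. By Lemma~\ref{lemconv}
below, $q_n\le Ce^{-cn}$ on $V$ for some $c>0$. For
$N=\lceil c^{-1}(m+\alpha)\log(1/\e)\rceil$, the tail in Assumption~4 is
$O(\e^{m+\alpha})$. Since $\|Dv\|\le1$, for $n\le N$ the function $\log q_n$
varies by $O(N\e^\beta)=O(\e^\alpha)$ on $B_\e(x)$. So Theorem~A applies,
with no invariant order or cone field near $p$.
\end{Example}

\section{Proof of Theorem A}

From now on, functions are nonnegative and measurable, relations between
them hold almost everywhere, and $\int f$ means $\int_{\R^m}f\,d\nu$. We
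begin with a fact noted in \cite{HV}.

\begin{Lemma}\label{lemconv}
The iterates $v^n$ converge to $p$ uniformly on $V$.
\end{Lemma}

\begin{proof}
Take any $t>0$ with $\overline{B_t(p)}\subset R$. For $|y|=t$ we have
$|vy|\le t\int_0^1\|Dv(\theta y)\|\,d\theta\le t$. If $|vy|=t$, then
$\|Dv(y)\|=1$, and Assumption 3(a) at $vy$ gives $|y|>|vy|$, a
contradiction. So $|vy|\le t-c$ on the sphere $|y|=t$, for some $c>0$.

Let $\ell(x)$ be the infimum of the lengths of paths in $TR$ from $p$ to
$x$. It is bounded on $\overline R$, since $TR$ is open and connected. If
$x\in R$ and $|x|\ge t$, such a path meets the sphere at a point $y$. The
segment $[p,vy]$, followed by the $v$-image of the part after $y$, shows
that $\ell(vx)\le\ell(x)-c$. Thus every $v$-orbit starting in $R=v^2V$
enters $B_t(p)$ within a bounded time. It stays there because
$vB_t(p)\subset B_t(p)$.
\end{proof}

Since $\partial U_j\subset Z_j(\e)$, letting $\e\to0$ in Assumption 3(b)
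gives $\nu(\partial U_j)=0$. Hence $T$ and $T^{-1}$ send null sets to null
sets, and the Perron--Frobenius operator is
\[
Pf=\sum_j1_{TU_j}\,g_j\,f\circ T_j^{-1},\qquad g_j=|\det DT_j^{-1}|.
\]
We put $\Delta=\sup|\det DT|\in[1,\infty)$.

\medskip\noindent{\bf The induced operator.}
Choose a Lipschitz function $\phi:\R^m\to[0,1]$, equal to $1$ on $R$, such
that
\[
\supp\phi\subset TR,\qquad T(\supp\phi)\setminus R\subset W.
\]
Any cutoff supported close enough to $\overline R$ will do, because
$\overline{TR}\setminus R=\overline{R_0}\subset W$. Define
\[
Qf=P(\phi f),\qquad Sf=\sum_{n\ge0}Q^nf,\qquad
Ff=(1-\phi)Sf,\qquad \hat P=PF.
\]
Let $\phi_1=\phi\circ v$ on $V$ and $\phi_1=0$ elsewhere. Since
$\phi_1=1$ on $vV=TR$, induction gives $Q^nf=\phi_1\,q_n\,f\circ v^n$ for
$n\ge1$. Therefore
\begin{equation}\label{F}
Ff=(1-\phi)f+\psi\sum_{n\ge1}q_n\,f\circ v^n,\qquad \psi=(1-\phi)\phi_1,
\end{equation}
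where $\psi$ is Lipschitz and has compact support in $W$. Also
\begin{equation}\label{mass}
\int_{v^nR}f\le\int Q^nf\le\int_{v^nV}f\qquad(n\ge1).
\end{equation}
If $f$ is integrable, the right side tends to $0$ by Lemma~\ref{lemconv}.
Summing the identities $\int(1-\phi)Q^nf=\int Q^nf-\int Q^{n+1}f$, we get
\begin{equation}\label{markov}
\int Ff=\int f .
\end{equation}
By a \emph{density} we shall mean a function of integral $1$ that vanishes
outside $Y$. If $f$ is a density, so are $Ff$ and $\hat Pf$, and $Ff$
vanishes on $R$. In particular $\hat P$ extends linearly to a contraction of
$L^1(Y)$.

\medskip\noindent{\bf The norm.}
Write $\osc(f,B)=\Esup_Bf-\Einf_Bf$, and set
\[
f^\e(x)=\Esup_{B_\e(x)}f,\qquad \omega_\e f(x)=\osc(f,B_\e(x)).
\]
Both are lower semicontinuous in $x$. For a small $r>0$ define
\[
|f|_\alpha=\sup_{0<\e\le r}\Bigl(\frac r\e\Bigr)^\alpha\int\omega_\e f,
\qquad \|f\|_\alpha=|f|_\alpha+\int f .
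\]
If $y$ is a Lebesgue point of $f$, then $f^r\ge f(y)$ on $B_r(y)$, and
$f^r(y)\le f(y)+\omega_rf(y)$. Hence
\begin{equation}\label{sup}
\nu(B_r)\,\|f\|_\infty\le\int f^r\le\|f\|_\alpha .
\end{equation}
Proposition~\ref{LY} in the next section provides $r>0$ and $\eta<1$ such
that
\begin{equation}\label{LYineq}
\|\hat Pf\|_\alpha\le\eta\|f\|_\alpha+1\qquad\text{for every density }f.
\end{equation}
We fix them and put $A=1/(1-\eta)$.

\begin{Lemma}\label{lemfix}
There is a density fixed by $\hat P$, and every such density satisfies
$\|f\|_\alpha\le A$.
\end{Lemma}

\begin{proof}
A density $f_0\in C^1_c(Y)$ has finite norm, and \eqref{LYineq} gives
$\|\hat P^nf_0\|_\alpha\le\eta^n\|f_0\|_\alpha+A$. By \eqref{sup} the
averages $a_n=n^{-1}\sum_{k<n}\hat P^kf_0$ are uniformly bounded, so a
subsequence converges weakly in $L^1(Y)$ to a density. This density is fixed
because $\|\hat Pa_n-a_n\|_1\le2/n$.

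Now let $f$ be any fixed density, and approximate it in $L^1$ by densities
$f_k\in C^1_c(Y)$. For large $n_k$, the function $u_k=\hat P^{n_k}f_k$
satisfies $\|u_k\|_\alpha\le A+1/k$, while
$\|u_k-f\|_1\le\|f_k-f\|_1\to0$. Along a subsequence that converges almost
everywhere, $\omega_\e f\le\liminf_k\omega_\e u_k$. Fatou's lemma gives
$\|f\|_\alpha\le A$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take a fixed density $f$ and put $h=Sf$. Then
\[
Ph=P\bigl((1-\phi)h\bigr)+Qh=\hat Pf+Qh=f+Qh=h,
\]
so $\mu=h\nu$ is invariant. Keeping one term of the sum $Ph$, we obtain
\begin{equation}\label{harnack}
h\le\Delta\,h\circ T\quad\text{on }M.
\end{equation}

(i) Outside $TR$ we have $h=Ff$, which is bounded by \eqref{sup} and
Lemma~\ref{lemF} below. A compact subset of $M$ not containing $p$ is
disjoint from some $v^nV$, so each of its points is outside $TR$ at some
time less than $n$. By \eqref{harnack}, $h\le\Delta^n\|Ff\|_\infty$ on that
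set. In particular $\mu$ is $\sigma$-finite.

Suppose that $T^{-1}E=E$ and $\mu(E)>0$. Multiplication by $1_E$ commutes
with $P$, and hence with $S$ and $\hat P$. Thus $S(1_Ef)=1_Eh\ne0$, and
$1_Ef/\int_Ef$ is a fixed density. It is bounded by $A/\nu(B_r)$, by
Lemma~\ref{lemfix} and \eqref{sup}, so $\nu(E)\ge\nu(B_r)/A$. Consequently
there is a partition of $M$ into a maximal finite number of invariant sets
of positive $\mu$-measure. The restrictions of $\mu$ to these sets are its
ergodic components.

(ii) Since $v^{n+2}V=v^nR$, this follows from \eqref{mass}:
\[
\mu(M)=\sum_{n\ge0}\int Q^nf\le1+\|f\|_\infty\sum_{n\ge1}\nu(v^nV)<\infty .
\]

(iii) For small $\e$ we have
$\int\Einf_{B_\e(x)}f\,d\nu(x)\ge1-\int\omega_\e f>0$. So $h\ge f\ge c>0$
on some ball $B\subset M$. If $T^nB\supset M$, then \eqref{harnack} gives
$h\ge c\Delta^{-n}=:c'$ on $M$.

The covering hypothesis, applied to a ball not containing $p$, shows that
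$p$ has a preimage other than itself. By Assumption~2 this preimage lies in
some $U_j$, and $j\ne1$ since $T_1$ is injective. On $U_j$ we have
$Ff=h\ge c'$. Hence $f=P(Ff)\ge c'/\Delta$ on $TU_j$. This set is a
neighborhood of $p$, so it contains $v^nR$ for all $n$ beyond some $n_0$. By
\eqref{mass},
\[
\mu(M)\ge\frac{c'}{\Delta}\sum_{n>n_0}\nu(v^nR),
\]
which is infinite when the series diverges.
\end{proof}

\section{A Lasota-Yorke type inequality}

We estimate the two factors of $\hat P=PF$ separately. In this section
$r\le1$ is sufficiently small, $0<\e\le r$, and $B=B_\e(x)$. The letter $C$
denotes constants that do not depend on $r$, $\e$, $x$ or the function being
estimated. Oscillation is countably subadditive, and for a weight $w\ge0$,
\begin{equation}\label{product}
\osc(wu,B)\le w(x)\osc(u,B)+2\sup_B|w-w(x)|\,\Esup_Bu .
\end{equation}

\begin{Lemma}\label{lemF}
If $\|f\|_\alpha<\infty$, then
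$\|Ff\|_\alpha\le(1+Cr^\alpha)\|f\|_\alpha$.
\end{Lemma}

\begin{proof}
We treat the terms of \eqref{F} in turn. By \eqref{product},
\[
\osc\bigl((1-\phi)f,B\bigr)\le(1-\phi(x))\,\omega_\e f(x)+C\e f^r(x).
\]
The other terms vanish on $B$ unless $B$ meets $\supp\psi$. In that case
$B\subset W$, as $r$ is small, and $v^nB\subset B_\e(v^nx)$ for all $n$.

Let $N$ be given by Assumption~4. For $n\le N$ and $y\in B$, that
assumption applies to the pair $x,y$ in either order, so
$|q_n(y)-q_n(x)|\le J\e^\alpha q_n(x)$. Since $\psi$ is Lipschitz,
\eqref{product} yields
\[
\osc(\psi q_n\,f\circ v^n,B)\le\psi(x)q_n(x)\,\omega_\e f(v^nx)
+C\e^\alpha q_n(x)f^r(v^nx).
\]
The terms with $n>N$ contribute in total at most
$b\e^{m+\alpha}\|f\|_\infty$, which is at most $C\e^\alpha\|f\|_\alpha$ by
\eqref{sup}. Adding up,
\begin{equation}\label{pointwise}
\omega_\e(Ff)\le F(\omega_\e f)+C\e^\alpha\Bigl(f^r
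+1_W\sum_{n\ge1}q_n\,f^r\circ v^n+1_W\|f\|_\alpha\Bigr).
\end{equation}
By Lemma~\ref{lemconv} there is $k_0$ with $W\cap v^kW=\emptyset$ for
$k\ge k_0$. As $v$ is injective, no point lies in more than $k_0$ of the
sets $v^nW$. Thus
\[
\sum_{n\ge1}\int_Wq_n\,f^r\circ v^n=\sum_{n\ge1}\int_{v^nW}f^r
\le k_0\int f^r .
\]
Integrating \eqref{pointwise} and using \eqref{markov} and \eqref{sup}, we
get
\[
\int\omega_\e(Ff)\le\int\omega_\e f+C\e^\alpha\|f\|_\alpha .
\]
Multiply by $(r/\e)^\alpha$, take the supremum, and add $\int Ff=\int f$.
\end{proof}

By Assumption 3(b) we can fix $\sigma\in(s,1)$ so close to $s$ that
\[
\sigma^\alpha+\lambda'<1,\qquad\text{where }
\lambda'=\Bigl(\frac{1-s}{1-\sigma}\Bigr)^m\lambda .
\]

\begin{Lemma}\label{lemP}
If $\|u\|_\alpha<\infty$ and $u$ vanishes outside $Y\setminus R$, then
\[
|Pu|_\alpha\le(\sigma^\alpha+\lambda'+Cr^\alpha)\|u\|_\alpha .
\]
\end{Lemma}

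\begin{proof}
The term $u_j=1_{TU_j}\,g_j\,u\circ T_j^{-1}$ of $Pu$ vanishes on $B$ unless
$B$ meets $T(U_j\setminus R)$, where $\|DT_j^{-1}\|\le s$. Suppose that it
does, and put $y=T_j^{-1}x$. Since $r$ is small, Assumption~1 gives
$\|DT_j^{-1}\|\le\sigma$ and $|g_j-g_j(x)|\le C\e^\alpha g_j(x)$ on $B$. In
particular $T_j^{-1}B\subset B_{\sigma\e}(y)$.

If $B\subset TU_j$, then $y\in U_j$, and \eqref{product} gives
\[
\osc(u_j,B)\le g_j(x)\bigl(\omega_{\sigma\e}u(y)+C\e^\alpha u^r(y)\bigr).
\]
Otherwise $B$ meets $\partial TU_j$, so $y\in Z_j(\e)$, and since $u_j\ge0$,
\[
\osc(u_j,B)\le\Esup_Bu_j\le(1+Cr^\alpha)\,g_j(x)\,u^{\sigma\e}(y).
\]
Integrate in $x$, change variables to $y$, and sum over $j$. The sets $U_j$
are disjoint, so with the measure $\tau=\sum_j\nu|_{Z_j(\e)}$ we obtain
\begin{equation}\label{step}
\int\omega_\e(Pu)\le\int\omega_{\sigma\e}u+C\e^\alpha\int u^r
+(1+Cr^\alpha)\int u^{\sigma\e}\,d\tau .
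\end{equation}

Put $\rho=(1-\sigma)r$. Assumption 3(b) with $\e_0=t/(1-\sigma)$ shows that
\begin{equation}\label{balls}
\tau(B_t(z))\le\lambda'(\e/r)^\alpha\,\nu(B_t)
\qquad(z\in M^+,\ \rho\le t\le2r).
\end{equation}
We have $u^{\sigma\e}(y)\le u^r(z)$ whenever $z\in B_\rho(y)$, and $u^r$
vanishes outside $B_r(Y)\subset M^+$. Averaging over $z$ and applying
Fubini's theorem, we find
\begin{equation}\label{boundary}
\int u^{\sigma\e}\,d\tau
\le\int u^r(z)\frac{\tau(B_\rho(z))}{\nu(B_\rho)}\,d\nu(z)
\le\lambda'(\e/r)^\alpha\int u^r .
\end{equation}
Insert this in \eqref{step} and multiply by $(r/\e)^\alpha$. The lemma
follows, because $\int\omega_{\sigma\e}u\le(\sigma\e/r)^\alpha|u|_\alpha$
and $\int u^r\le\|u\|_\alpha$.
\end{proof}

\begin{Proposition}\label{LY}
For all sufficiently small $r$ there is $\eta<1$ such that \eqref{LYineq}
holds.
\end{Proposition}

\begin{proof}
Let $f$ be a density of finite norm. The two lemmas, with $u=Ff$, give
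$|\hat Pf|_\alpha\le\eta\|f\|_\alpha$, where
$\eta=(\sigma^\alpha+\lambda'+Cr^\alpha)(1+Cr^\alpha)$. This is less than
$1$ for small $r$, and $\int\hat Pf=1$.
\end{proof}

The proof of Theorem~A is now complete.

\section{Supplement: balls centered in $M$}

This section matters only when $M^+\ne M$. In that case a second moment
argument can replace the averaging in \eqref{boundary}.

\begin{Proposition}
Theorem A remains true if the inequality in Assumption 3(b) is replaced by
\eqref{HVcond}.
\end{Proposition}

\begin{proof}
Define $\lambda'$ from $\lambda_M$, and take $\sigma$ so close to $s$ that
$\sigma^\alpha+2\lambda'<1$. Then \eqref{balls} holds for $z\in M$. Centers
outside $M$ were used only in \eqref{boundary}, so it suffices to prove
$\int u^{\sigma\e}d\tau\le2G\int u^r$, where $G=\lambda'(\e/r)^\alpha$.

We first record a numerical bound. Let $\kappa=\sigma/(1-\sigma)$. Since
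$\gamma_m/\gamma_{m-1}=\int_{-\pi/2}^{\pi/2}\cos^m\theta\,d\theta
\le\min\{2,\sqrt{2\pi/m}\}$ and $s\le s^\alpha$, condition \eqref{HVcond}
gives $\kappa(1+\kappa)<\min\{2/3,m^{-1/2}\}$ for $\sigma$ close to $s$.
Hence $\kappa<1/2$ and $m\kappa^2<(1+\kappa)^{-2}\le1-\kappa$. It follows
that
\begin{equation}\label{two}
(1+\kappa/2)^{-m}+(1-\kappa^2)^{-m/2}\le2 .
\end{equation}
Indeed, for $m\ge2$ Bernoulli's inequality bounds the left side by
$(1+m\kappa/2)^{-1}+(1-m\kappa^2/2)^{-1}\le2$. For $m=1$ we have
$2\kappa^2\le1-\kappa$, so we can use the case $m=2$ and concavity of the
square root.

Put $\delta=\sigma r=\kappa\rho$. For $c>0$, let $E\subset M$ be the support
of $\nu|_{\{u>c\}}$. Then $\{u^t>c\}=B_t(E)$ for all $t$. As
$u^{\sigma\e}\le u^\delta$, integration over $c$ reduces our task to
\begin{equation}\label{goal}
\tau(B_\delta(E))\le2G\,\nu(B_r(E)).
\end{equation}
Restrict $\tau$ to $B_\delta(E)$ and call its mass $|\tau|$. Let $\pi y$ be
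a nearest point of $E$ to $y$, chosen measurably, and set
\[
\hat y=\tfrac12(y+\pi y),\qquad a=\rho+\tfrac12\delta,\qquad
H=\int1_{B_a(\hat y)}\,d\tau(y).
\]
Then $H$ vanishes outside $B_r(E)$, and $\int H=|\tau|\,\nu(B_a)$. Two balls
of radius $a$ whose centers are at distance $t$ overlap in volume
\[
L(t^2)=\int_t^\infty\zeta(\xi)\,d\xi,\qquad
\zeta(\xi)=\gamma_{m-1}(a^2-\xi^2/4)^{(m-1)/2}\,1_{[0,2a]}(\xi).
\]
The function $L$ is nonincreasing and convex. Moreover
$\int\zeta\,d\xi=\nu(B_a)$, and
$\int\nu(B_\xi)\zeta(\xi)\,d\xi=\int L(|z|^2)\,d\nu(z)=\nu(B_a)^2$.

For $y,z\in B_\delta(E)$, the parallelogram law and the inequality
$|y-\pi y|\le\min\{\delta,|y-\pi z|\}$, with its counterpart for $z$, give
\begin{align*}
|\hat y-\hat z|^2
&=\tfrac12|y-\pi z|^2+\tfrac12|z-\pi y|^2-\tfrac14|y-\pi y+z-\pi z|^2\\
&\ge\tfrac12\bigl(|y-\pi z|^2-\delta^2\bigr)_+
+\tfrac12\bigl(|z-\pi y|^2-\delta^2\bigr)_+ .
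\end{align*}
By convexity of $L$ and symmetry in $y$ and $z$,
\begin{align*}
\int H^2=\iint L(|\hat y-\hat z|^2)\,d\tau\,d\tau
&\le|\tau|\sup_{x\in E}\int L\bigl((|y-x|^2-\delta^2)_+\bigr)\,d\tau(y)\\
&=|\tau|\sup_{x\in E}\int_0^{2a}
\tau\bigl(B_{\sqrt{\xi^2+\delta^2}}(x)\bigr)\zeta(\xi)\,d\xi .
\end{align*}
The radius $t=\sqrt{\xi^2+\delta^2}$ is at most $2r$. Either $t\le\rho$, or
$\delta<\kappa t$ and so $t<\xi/\sqrt{1-\kappa^2}$. In both cases
\eqref{balls} gives
\[
\tau(B_t(x))\le G\bigl(\nu(B_\rho)+(1-\kappa^2)^{-m/2}\nu(B_\xi)\bigr).
\]
Therefore $\int H^2\le2G|\tau|\,\nu(B_a)^2$, by \eqref{two}. The
Cauchy--Schwarz inequality $(\int H)^2\le\nu(B_r(E))\int H^2$ now yields
\eqref{goal}.
\end{proof}

\end{document}
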